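\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A short proof of the imprimitivity criterion for\\
Galois representations attached to\\ additive polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsushima attached a representation of a local Weil group to an additive
polynomial. In odd residue characteristic, he showed that it is imprimitive
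exactly when an associated Artin--Schreier curve has a suitable \'etale quotient
of the same shape. We give a short proof. The quotient is written down in one
step, over the ground field, by reflecting a matrix in its diagonal.
\end{abstract}

\section{Introduction}
Let $F$ be a non-archimedean local field whose residue field $\F_q$ has odd
characteristic $p$, and let $W_F$ be its Weil group. Fix a prime $\ell\neq p$, a
non-trivial character $\psi\colon\F_p\to\Ql^{\times}$, a positive integer $m$
not divisible by $p$, and an additive polynomial
$R(x)=\sum_{i=0}^e a_ix^{p^i}\in\F_q[x]$ with $a_e\neq0$. Put
\[
d_R:=\gcd\{p^i+1\mid a_i\neq0\},\qquad d:=d_{R,m}:=d_R/\gcd(d_R,m).
\]
The affine curve $C_R\colon a^p-a=xR(x)$ carries an action of a Heisenberg
group, which is a central extension of a symplectic $\F_p$-space
$(V_R,\omega_R)$ (\cite{GV}, \cite{BHMSSV}). From this action, Tsushima
\cite{Ts} constructs an irreducible representation $\tau_{\psi,R,m}$ of $W_F$ on
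the $\psi$-part of $H^1_{\rm c}(C_{R,\F},\Ql)$. The construction requires some
congruences, which hold if $F$ has characteristic $p$ or if the valuation of $p$
is large. We recall them in \S\ref{3.1}, and assume nothing else about $F$.

The main theorem of \cite{Ts} is the following
(\cite[Theorems 1.1 and 4.13]{Ts}).

\begin{theorem}\label{main}
These three conditions are equivalent.
\begin{itemize}
\item[{\rm (1)}] There is a finite \'etale morphism of degree $>1$ of the form
\[
\phi\colon C_R\to C_{R_1};\ (a,x)\mapsto(a-\Delta(x),r(x)),
\]
with $\Delta,r,R_1\in\F_q[x]$, such that $r$ and $R_1$ are additive,
$d\mid d_{R_1}$, and $r(\alpha x)=\alpha r(x)$ for all $\alpha\in\mu_d$.
\item[{\rm (2)}] The symplectic module $(V_R,\omega_R)$ is not completely
anisotropic (Definition \ref{stable}).
\item[{\rm (3)}] $\tau_{\psi,R,m}$ is imprimitive.
\end{itemize}
Moreover, each $\phi$ as in {\rm (1)} gives an isomorphism
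$\tau_{\psi,R,m}\simeq\Ind_{W_{F'}}^{W_F}\tau'_{\psi,R_1,m}$, where
$[F':F]=\deg\phi$ and $\tau'_{\psi,R_1,m}$ is the representation on the
cohomology of $C_{R_1}$ defined in \eqref{taud}.
\end{theorem}

In \cite{Ts}, the equivalence of (2) and (3) is deduced from Koch's theorem
\cite[Theorem 4.1]{K}. To apply it, one uses the supersingularity of the
compactification of $C_R$ to pass to a Galois representation with finite image.
The implication (2) $\Rightarrow$ (1) takes three steps there. The curve is
divided repeatedly by groups of order $p$ over an algebraic closure, following
\cite{GV} and \cite{BHMSSV}. Next, $d\mid d_{R_1}$ is read off from the
determination of the automorphism group of $C_{R_1}$ in those papers. Lastly,
the quotient is descended to $\F_q$ by the Riemann--Hurwitz formula.

The closest later work that we know is by Ito, Takeuchi and Tsushima. For a
\emph{maximal} totally isotropic subspace of $V_R$, they obtain the quotient from
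a factorization of $R+R^\ast$, where $R^\ast$ is the adjoint of $R$ in a twisted
Laurent polynomial ring (\cite[Corollary 2.10]{ITT1},
\cite[Lemma 2.3]{ITT2}). This rests on a description of orthogonal complements
as kernels of adjoints (\cite[Proposition 2.9]{ITT1}).

Our proof uses none of these results. Its main point is in \S\ref{4.2}. The form
$\omega_R$ is $f_R(x,y)-f_R(y,x)$ for an explicit biadditive polynomial $f_R$.
Given a totally isotropic submodule $U$, we write $f_R$ as a matrix in a basis
adapted to $U$, keep the lower triangle, and reflect it. The resulting symmetric
polynomial gives $\Delta$ and $R_1$ at once. They have coefficients in $\F_q$,
and satisfy $d\mid d_{R_1}$, by construction.

The paper is arranged as follows. In \S\ref{2} and \S\ref{3.1}, we set up the
objects in the theorem. This material is from \cite{Ts}, and we include proofs so
that no lemma of that paper is assumed. In \S\ref{3.2}, we deduce
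(3) $\Rightarrow$ (2) from Schur's lemma. This is the half of Koch's criterion
that we need, and the argument is the standard one behind Mackey's
irreducibility criterion. In \S\ref{4.1}, we prove (1) $\Rightarrow$ (3) and the
induction formula by a shortened form of the argument in \cite[\S4.1]{Ts}. In
\S\ref{4.2}, we prove (2) $\Rightarrow$ (1).

\subsection*{Notation}
We write $\F$ for an algebraic closure of $\F_q$, and $\mu_n\subset\F^\times$ for
the group of $n$-th roots of unity. A polynomial is \emph{biadditive} if it is a
linear combination of the monomials $x^{p^i}y^{p^j}$.

In any ring, put $\wp(z):=z^p-z$. In characteristic $p$, the map $\wp$ is
$\F_p$-linear and $z^{p^i}-z$ lies in its image. On $\F[x]$ its kernel is $\F_p$,
and every non-constant polynomial in its image has degree divisible by $p$.

We use two standard facts on \'etale cohomology over $\F$.
\begin{itemize}
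\item[(E1)] If $P\in\F_q[x]$ has degree $n$ prime to $p$, the $\psi$-isotypic
part of $H^1_{\rm c}$ of the curve $a^p-a=P(x)$ has dimension $n-1$
(\cite[Lemme (8.5)]{De}).
\item[(E2)] If $X\to Y$ is a finite \'etale Galois covering with group $A$,
pull-back identifies $H^1_{\rm c}(Y,\Ql)$ with $H^1_{\rm c}(X,\Ql)^A$.
\end{itemize}

\section{Heisenberg groups and Artin--Schreier curves}\label{2}
This section applies to every non-zero additive polynomial $R$ over $\F_q$. Put
\begin{align*}
B_R(x,y)&:=xR(y)+yR(x),\qquad
E_R(x):=R(x)^{p^e}+\sum_{i=0}^e(a_ix)^{p^{e-i}},\\
f_R(x,y)&:=-\sum_{i=0}^{e-1}\Biggl((xR(y))^{p^i}
+\sum_{j=0}^{e-i-1}(a_ix^{p^i}y)^{p^j}\Biggr).
\end{align*}
The polynomial $f_R$ is biadditive. Under $\wp$ its sums telescope, giving
\begin{equation}\label{wpf}
\wp(f_R(x,y))=B_R(x,y)-x^{p^e}E_R(y).
\end{equation}
An element $\alpha\in\mu_{d_R}$ satisfies $\alpha^{p^i}=\alpha^{-1}$ whenever
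$a_i\ne0$. Therefore
\begin{equation}\label{hom}
R(\alpha x)=\alpha^{-1}R(x),\quad E_R(\alpha x)=\alpha E_R(x),\quad
f_R(\alpha x,\alpha y)=f_R(x,y).
\end{equation}
Since $E_R$ is additive and separable of degree $p^{2e}$, its roots form an
$\F_p$-vector space $V_R\subset\F$ of dimension $2e$.

\begin{lemma}\label{uniq}
Let $\beta\in\F$ and $g\in\F[x]$ with $g(0)=0$. Then $\wp(g(x))=B_R(x,\beta)$ if
and only if $\beta\in V_R$ and $g(x)=f_R(x,\beta)$.
\end{lemma}
\begin{proof}
By \eqref{wpf}, the first equation says that
$\wp(g(x)-f_R(x,\beta))=E_R(\beta)x^{p^e}$. If so, then $E_R(\beta)^{p^{-e}}x$
lies in $\wp(\F[x])$, which forces $E_R(\beta)=0$. Then $g(x)-f_R(x,\beta)$ is a
constant, and it vanishes at $0$. The converse is clear.
\end{proof}

\begin{definition}
Let $Q_R$ be the set of $(\alpha,\beta,\gamma)\in\mu_{d_R}\times V_R\times\F$
with $\wp(\gamma)=\beta R(\beta)$. Let $H_R\subset Q_R$ be the subset where
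$\alpha=1$, and $Z\subset H_R$ the subset where also $\beta=0$.
\end{definition}
By \eqref{wpf} and \eqref{hom}, the formula
\begin{equation}\label{act}
(a,x)\cdot(\alpha,\beta,\gamma):=
\bigl(a+f_R(x,\beta)+\gamma,\ \alpha^{-1}(x+\beta)\bigr)
\end{equation}
identifies $Q_R$ with a group of automorphisms of $C_{R,\F}$ acting on the
right. The product is
\[
(\alpha,\beta,\gamma)(\alpha',\beta',\gamma')=
(\alpha\alpha',\ \beta+\alpha\beta',\ \gamma+\gamma'+f_R(\beta,\alpha\beta')).
\]
Thus $Z\simeq\F_p$ is central and $H_R/Z\simeq V_R$. The commutator of two
elements of $H_R$ lying over $\beta,\beta'\in V_R$ is the element
\[
\omega_R(\beta,\beta'):=f_R(\beta,\beta')-f_R(\beta',\beta)
\]
of $Z\simeq\F_p$.

Let $M_R$ be the part of $H^1_{\rm c}(C_{R,\F},\Ql)$ on which $Z$ acts by $\psi$.
It has dimension $p^e$ by (E1). It is a representation of
$Q_R\rtimes\mathbb{Z}$, where $1\in\mathbb{Z}$ acts on $Q_R$ by taking $q$-th
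roots of the coordinates, and on $M_R$ by pull-back along the Frobenius
endomorphism over $\F_q$.

\begin{lemma}\label{irr}
The character of $M_R$ vanishes on $H_R\setminus Z$, and $M_R$ is irreducible
under $H_R$.
\end{lemma}
\begin{proof}
Let $h\in H_R$ lie over $\beta\neq0$. The polynomial $f_R(\beta,x)-f_R(x,\beta)$
has degree $p^{2e-1}$, so it does not vanish on all of $V_R$. Hence $h$ is
conjugate to $zh$ for some $z\in Z\setminus\{1\}$. As $\psi(z)\neq1$, the trace
of $h$ is zero. The inner product of the character with itself is therefore
$|Z|\,p^{2e}/|H_R|=1$.
\end{proof}

\section{Representation of the Weil group}\label{3}
Let $Q_{R,m}\subset Q_R$ be the subgroup where $\alpha\in\mu_d$, and put
$\Gamma:=Q_{R,m}\rtimes\mathbb{Z}$. The subgroup $H_R$ is normal in $\Gamma$,
and $Z$ is central.

\subsection{Construction}\label{3.1}
We recall the definition of $\tau_{\psi,R,m}$ from \cite[\S\S3.1--3.2]{Ts}. Fix a
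uniformizer $\varpi$ of $F$ and a separable closure $\overline F$, with valuation
$v$ normalized by $v(\varpi)=1$. Let $\mathcal O$ be the valuation ring of
$\overline F$, and write $z\mapsto\bar z$ for the reduction map
$\mathcal O\to\F$. Define $\wt R,\wt E,\wt f$ by the formulas for $R,E_R,f_R$,
with each $a_i$ replaced by its Teichm\"uller lift. They satisfy \eqref{hom} for
the $d_R$-th roots of unity in $\overline F$. Choose
$\alpha_0,\beta_0,\gamma_0\in\overline F$ with
\begin{equation}\label{tower}
\alpha_0^{d_R}=\varpi,\qquad \wt E(\beta_0)=\alpha_0^{-m},\qquad
\wp(\gamma_0)=\beta_0\wt R(\beta_0).
\end{equation}
Then $v(\beta_0)=-m/(d_Rp^{2e})<0$.

For polynomials over $\overline F$, let $\equiv$ mean that all coefficients of
the difference have positive valuation. The standing assumptions of \cite{Ts}
are these:
\begin{itemize}
\item[(A1)] $\beta_0^{p^e}\bigl(\wt E(\beta_0+x)-\wt E(\beta_0)-\wt E(x)\bigr)\equiv0$,
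\item[(A2)] $\beta_0\bigl(\wt R(\beta_0+x)-\wt R(\beta_0)-\wt R(x)\bigr)\equiv0$,
\item[(A3)] $\wp(\wt f(\beta_0,x))\equiv
\beta_0\wt R(x)+x\wt R(\beta_0)-\beta_0^{p^e}\wt E(x)$,
\item[(A4)] $\wp(\gamma_0+\wt f(\beta_0,y)+x)\equiv
\wp(\gamma_0)+\wp(\wt f(\beta_0,y))+\wp(x)$,
\item[(A5)] $(\beta_0+x)^{p^i}\equiv\beta_0^{p^i}+x^{p^i}$ for $1\le i<e$,
\item[(A6)] $\wt f(\beta_0,x+y)\equiv\wt f(\beta_0,x)+\wt f(\beta_0,y)$.
\end{itemize}
They are equalities in characteristic $p$, and in characteristic zero they hold
once $v(p)$ is large in terms of $p,e,m$. They are used only in Lemma \ref{theta}.

For $\sigma\in W_F$, define $a_\sigma,b_\sigma,c_\sigma\in\overline F$ by
\[
\sigma(\alpha_0)=a_\sigma\alpha_0,\quad
\sigma(\beta_0)=a_\sigma^{-m}(\beta_0+b_\sigma),\quad
\sigma(\gamma_0)=\gamma_0+\wt f(\beta_0,b_\sigma)+c_\sigma.
\]
Let $n_\sigma$ be the integer such that $\sigma$ acts on $\F$ by
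$z\mapsto z^{q^{-n_\sigma}}$.

\begin{lemma}\label{theta}
\begin{itemize}
\item[{\rm (1)}] The formula
$\Theta(\sigma):=((\bar a_\sigma^m,\bar b_\sigma,\bar c_\sigma),n_\sigma)$
defines a homomorphism $\Theta\colon W_F\to\Gamma$.
\item[{\rm (2)}] We have $\Gamma=Z\cdot\Theta(W_F)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Applying $\sigma$ to \eqref{tower}, we see that $b:=b_\sigma$ and $c_\sigma$
are roots of
\begin{align*}
P_1(x)&:=\wt E(\beta_0+x)-\wt E(\beta_0),\\
P_2(x)&:=\wp(\gamma_0+\wt f(\beta_0,b)+x)-(\beta_0+b)\wt R(\beta_0+b),
\end{align*}
respectively. Both leading coefficients are units. By (A1), we have
$P_1\equiv\wt E$, so $b\in\mathcal O$ and $\bar b\in V_R$. Putting $x=b$ in (A1)
gives $\beta_0^{p^e}\wt E(b)\equiv0$. Now (A2)--(A4) give
$P_2(x)\equiv\wp(x)-b\wt R(b)$. So $c_\sigma\in\mathcal O$ and
$\Theta(\sigma)\in\Gamma$.

For $\sigma'\in W_F$, put $b':=a_\sigma^m\sigma(b_{\sigma'})$. The definitions
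give $a_{\sigma\sigma'}=a_\sigma\sigma(a_{\sigma'})$, $b_{\sigma\sigma'}=b+b'$
and
\[
c_{\sigma\sigma'}-c_\sigma-\sigma(c_{\sigma'})
=\wt f(\beta_0+b,b')+\wt f(\beta_0,b)-\wt f(\beta_0,b+b').
\]
Since $\wt f(x,b')$ is an $\mathcal O$-linear combination of the $x^{p^i}$ with
$i<e$, the right side is $\equiv\wt f(b,b')$ by (A5) and (A6). After reduction,
these formulas are the group law of $\Gamma$.

(2) As $\sigma$ runs through the inertia group, $a_\sigma$ runs through all
$d_R$-th roots of unity. Hence $W_F$ maps onto
$\Gamma/H_R=\mu_d\rtimes\mathbb{Z}$. Let $K:=F^{\rm ur}(\alpha_0)$, where
$F^{\rm ur}$ is the maximal unramified extension. Since $p\nmid m$, the value of
$v(\beta_0)$ shows that $\wt E(x)-\alpha_0^{-m}$ is irreducible over $K$. So, for
$\sigma\in\Gal(\overline F/K)$, the element $b_\sigma$ runs through all roots of
$P_1$. As $P_1$ reduces to $E_R$, the group $\Gal(\overline F/K)$ maps onto
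$H_R/Z=V_R$.
\end{proof}

\begin{definition}
The representation $\tau_{\psi,R,m}$ is $M_R$, with $W_F$ acting through $\Theta$.
\end{definition}
It is smooth because $\Ker\Theta$ contains the inertia group of
$F(\alpha_0,\beta_0,\gamma_0)$. It is irreducible by Lemmas \ref{irr} and
\ref{theta}(2). It is called \emph{imprimitive} if it is induced from a proper
subgroup of $W_F$.

\subsection{Isotropic subspace attached to an induction}\label{3.2}
The group $\Gamma$ acts on $V_R=H_R/Z$ by conjugation, and it preserves the
commutator pairing $\omega_R$. Here $H_R$ acts trivially, $(\alpha,0,0)$ acts by
$\beta\mapsto\alpha\beta$, and $-1\in\mathbb{Z}$ acts by $\beta\mapsto\beta^q$.

\begin{definition}\label{stable}
An $\F_p$-subspace of $V_R$ is a \emph{submodule} if it is stable under $\Gamma$,
that is, under $\mu_d$ and $\beta\mapsto\beta^q$. We call $(V_R,\omega_R)$
\emph{completely anisotropic} if $0$ is its only totally isotropic submodule.
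\end{definition}

\begin{proposition}\label{schur}
If $\tau_{\psi,R,m}$ is imprimitive, then $V_R$ has a non-zero totally isotropic
submodule.
\end{proposition}
\begin{proof}
We can write $M_R=N_1\oplus\dots\oplus N_s$ with $s\geq2$ non-zero subspaces
permuted by $W_F$. By Lemma \ref{theta}(2), they are permuted by $\Gamma$. The
elements of $H_R$ which preserve every $N_i$ form a normal subgroup $H'$ of
$\Gamma$ containing $Z$. The group $H_R$ permutes the $N_i$ transitively by Lemma
\ref{irr}, and it does so through its abelian quotient $V_R$. Hence $H'$ is the
stabilizer of $N_1$ in $H_R$, and $M_R=\Ind_{H'}^{H_R}N_1$. Thus $W:=H'/Z$ is a
proper submodule of $V_R$, and its orthogonal complement $W^\perp$ is a non-zero
submodule.

Let $h\in H_R$ lie over an element of $W^\perp$. Then $h$ commutes with $H'$, so
the map $h\colon N_1\to M_R$ is $H'$-linear. By Frobenius reciprocity, it extends
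to an $H_R$-endomorphism of $M_R$, which is a scalar by Schur's lemma. Hence
$hN_1=N_1$, that is, $h\in H'$. This proves $W^\perp\subset W$, so $W^\perp$ is
totally isotropic.
\end{proof}

\section{\'Etale quotients and imprimitivity}\label{4}
Let $\Delta,r,R_1\in\F_q[x]$, with $r$ and $R_1$ additive. The formula
$\phi(a,x)=(a-\Delta(x),r(x))$ defines a morphism $C_R\to C_{R_1}$ exactly when
\begin{equation}\label{eq}
xR(x)=r(x)R_1(r(x))+\wp(\Delta(x)).
\end{equation}
In that case $r$ and $R_1$ are non-zero, because $xR(x)$ has degree prime to $p$.
In the coordinates $(a-\Delta(x),x)$ on $C_R$, the morphism $\phi$ is the base
change of $r\colon\mathbb{A}^1\to\mathbb{A}^1$ along the \'etale covering
$C_{R_1}\to\mathbb{A}^1$. So $\phi$ is finite of degree $\deg r$, and it is
\'etale if and only if $r$ is separable.

\subsection{From a quotient to an induced representation}\label{4.1}
Let $\phi$ be as in Theorem \ref{main}(1), of degree $p^n$. By \eqref{eq}, we have
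$\Delta(0)\in\F_p$. Subtracting this constant, we normalize $\Delta(0)=0$. Put
\[
V':=r^{-1}(V_{R_1})\subset\F,\qquad
Q':=\{(\alpha,\beta,\gamma)\in Q_{R,m}\mid\beta\in V'\}.
\]

\begin{lemma}\label{equiv}
The space $V'$ is a submodule of $V_R$. The map
\[
\pi\colon Q'\to Q_{R_1};\
(\alpha,\beta,\gamma)\mapsto(\alpha,r(\beta),\gamma-\Delta(\beta))
\]
is a homomorphism, and $\phi(P\cdot g)=\phi(P)\cdot\pi(g)$ for $P\in C_R(\F)$ and
$g\in Q'$.
\end{lemma}
\begin{proof}
Polarizing \eqref{eq} gives
\[
B_R(x,y)=B_{R_1}(r(x),r(y))+\wp\bigl(\Delta(x+y)-\Delta(x)-\Delta(y)\bigr).
\]
For $y=\beta\in V'$, the first term on the right is $\wp(f_{R_1}(r(x),r(\beta)))$
by \eqref{wpf}. So Lemma \ref{uniq} shows that $\beta\in V_R$ and
\begin{equation}\label{ff}
f_R(x,\beta)=f_{R_1}(r(x),r(\beta))+\Delta(x+\beta)-\Delta(x)-\Delta(\beta).
\end{equation}
The space $V'$ is a submodule, because $\mu_d\subset\mu_{d_{R_1}}$ and $r$
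commutes with $\mu_d$ and with the $q$-th power map. In particular, $Q'$ is a
group. By \eqref{eq}, the map $\pi$ takes values in $Q_{R_1}$.

For $\alpha\in\mu_d$, we have $\wp(\Delta(\alpha x))=\wp(\Delta(x))$ by
\eqref{eq} and \eqref{hom}. Comparing constant terms, we get
$\Delta(\alpha x)=\Delta(x)$. Together with \eqref{act} and \eqref{ff}, this gives
$\phi(P\cdot g)=\phi(P)\cdot\pi(g)$. Since $\phi$ is surjective and $Q_{R_1}$ acts
faithfully, $\pi$ is a homomorphism.
\end{proof}

The map $\pi$ is the identity on $Z$ and commutes with the action of
$\mathbb{Z}$. Through it, $M_{R_1}$ becomes a representation of
$\Gamma':=Q'\rtimes\mathbb{Z}$.

\begin{proposition}\label{ind}
We have $[\Gamma:\Gamma']=p^n$ and $M_R\simeq\Ind_{\Gamma'}^{\Gamma}M_{R_1}$.
\end{proposition}
\begin{proof}
The group $A:=\Ker\pi=\{(1,u,\Delta(u))\mid r(u)=0\}$ has order $p^n$ and acts
freely on the fibers of $\phi$. So $\phi$ is Galois over $\F$ with group $A$. By
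(E2) and Lemma \ref{equiv}, $\phi^\ast$ is a $\Gamma'$-isomorphism from $M_{R_1}$
onto $M_R^A$. Since $A\cap Z=1$, Lemma \ref{irr} gives $\dim M_R^A=p^{e-n}$.
Hence $\deg R_1=p^{e-n}$, so that $|V'|=p^n\cdot p^{2(e-n)}$ and
$[\Gamma:\Gamma']=[V_R:V']=p^n$. Frobenius reciprocity now gives a non-zero map
$\Ind_{\Gamma'}^{\Gamma}M_{R_1}\to M_R$. Both sides have dimension $p^e$ and the
target is irreducible, so the map is bijective.
\end{proof}

As $Z\subset\Gamma'$, the group $W_F$ acts transitively on $\Gamma/\Gamma'$ by
Lemma \ref{theta}(2). The open subgroup $\Theta^{-1}(\Gamma')$ is therefore
$W_{F'}$ for an extension $F'/F$ of degree $p^n$. Define
\begin{equation}\label{taud}
\tau'_{\psi,R_1,m}\colon W_{F'}\xrightarrow{\Theta}Q'\rtimes\mathbb{Z}
\xrightarrow{\pi\rtimes\mathrm{id}}Q_{R_1}\rtimes\mathbb{Z}
\to\mathrm{GL}(M_{R_1}).
\end{equation}

\begin{corollary}\label{indc}
We have $\tau_{\psi,R,m}\simeq\Ind_{W_{F'}}^{W_F}\tau'_{\psi,R_1,m}$.
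\end{corollary}
\begin{proof}
By Proposition \ref{ind}, $M_R$ is the direct sum of the translates of
$\phi^\ast M_{R_1}$, indexed by $\Gamma/\Gamma'$. The group $W_F$ permutes them
transitively, and the stabilizer of $\phi^\ast M_{R_1}$ is $W_{F'}$.
\end{proof}

\subsection{From an isotropic subspace to a quotient}\label{4.2}
Let $U\subset V_R$ be a totally isotropic submodule of dimension $n\geq1$, and put
\[
r(x):=\prod_{u\in U}(x-u).
\]
This separable polynomial is additive, since $r(x+y)-r(x)-r(y)$ has degree
$<p^n$ in $x$ and vanishes for all $x\in U$. It lies in $\F_q[x]$, since $U$ is
stable under the $q$-th power map. For $\alpha\in\mu_d$, we have
$r(\alpha x)=\alpha r(x)$, since both sides have the same simple roots and the
same linear term.

\begin{proposition}\label{reflect}
There are $\Delta\in\F_q[x]$ and an additive $R_1\in\F_q[x]$ which satisfy
\eqref{eq} and $d\mid d_{R_1}$.
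\end{proposition}
\begin{proof}
Let $t_0,t_1,t_2,\dots$ be the sequence
\[
x,\ x^p,\ \dots,\ x^{p^{n-1}},\ r(x),\ r(x)^p,\ r(x)^{p^2},\ \dots.
\]
As $t_i$ is additive of degree $p^i$, the products $t_i(x)t_j(y)$ form a basis of
the biadditive polynomials over $\F_q$. Each $t_i$ is an eigenvector for $\mu_d$.
Moreover:
\begin{itemize}
\item[($*$)] $t_i$ vanishes on $U$ for $i\ge n$, while $t_0,\dots,t_{n-1}$ are
$\F$-linearly independent as functions on $U$.
\end{itemize}
The second part holds because a non-zero combination of $t_0,\dots,t_{n-1}$ has
degree $<|U|$.

Write $f_R(x,y)=\sum c_{ij}t_i(x)t_j(y)$. Isotropy means that $f_R$ is symmetric
on $U\times U$. By ($*$), this says that $c_{ij}=c_{ji}$ for $i,j<n$. Reflect the
lower triangle of the matrix $(c_{ij})$, that is, put
\[
S(x,y):=\sum_{i,j}s_{ij}t_i(x)t_j(y),\qquad
s_{ij}=s_{ji}:=c_{ij}\quad\text{for }i\geq j.
\]
Then $s_{ij}=c_{ij}$ whenever $j<n$, so $S(x,u)=f_R(x,u)$ for $u\in U$. By
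\eqref{hom}, each term $c_{ij}t_i(x)t_j(y)$ is invariant under the diagonal
action of $\mu_d$. Hence $S$ is invariant too.

The polynomial $T:=B_R-\wp(S)$ is biadditive, symmetric and $\mu_d$-invariant. By
\eqref{wpf}, we have $T(x,u)=0$ for $u\in U$. So the columns $j<n$ of its matrix
vanish by ($*$), and the rows $i<n$ vanish by symmetry. In other words,
\begin{equation}\label{T}
B_R(x,y)-\wp(S(x,y))=\sum_{i,j\geq0}\lambda_{ij}\,r(x)^{p^i}r(y)^{p^j}
\end{equation}
with $\lambda_{ij}\in\F_q$. By invariance, $\lambda_{ij}\neq0$ implies
$d\mid p^i+p^j$, and hence $d\mid p^{|i-j|}+1$ because $p\nmid d$.

Put $y=x$ in \eqref{T} and divide by $2$. Modulo $\wp(\F_q[x])$, we may replace
the $(i,j)$ term by its $p^{\min(i,j)}$-th root. We find that
$xR(x)-r(x)R_1(r(x))$ lies in $\wp(\F_q[x])$, where
\[
R_1(x):=\frac12\sum_{i,j\geq0}\lambda_{ij}^{\,p^{-\min(i,j)}}x^{p^{|i-j|}}
\in\F_q[x].
\]
This is \eqref{eq}. In particular $R_1\neq0$, and its exponents show that
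$d\mid d_{R_1}$.
\end{proof}

\begin{example}
Let $R(x)=x^p$ and $d\le2$, and let $\kappa\in\F_q$ satisfy $\kappa^{p+1}=-1$.
Take for $U$ the set of roots of $r(x)=x^p-\kappa x$. Then
$f_R(x,y)=-xy^p=-\kappa xy-x\,r(y)$. Reflection gives $S=-\kappa xy$ and
$T=\kappa^pr(x)r(y)$. Thus $x^{p+1}=\kappa^pr(x)^2/2+\wp(-\kappa x^2/2)$.
\end{example}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{indc} gives the induction formula. Since $[F':F]=\deg\phi>1$, it
also gives (1) $\Rightarrow$ (3). Proposition \ref{schur} is
(3) $\Rightarrow$ (2). If (2) holds, apply Proposition \ref{reflect} to a non-zero
totally isotropic submodule $U$. The polynomial $r$ commutes with $\mu_d$ and is
separable of degree $|U|>1$. Hence the resulting morphism $\phi$ is as required
in (1).
\end{proof}

\end{document}
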